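\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\allowdisplaybreaks

\begin{document}

\title{A structure theorem for holomorphic mappings and the gap phenomenon in arbitrary CR codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for local holomorphic maps sending an intersection of real hyperquadrics into a real hyperquadric. It implies that the gap phenomenon, known for spheres and certain other homogeneous manifolds, occurs in every CR codimension and needs no symmetry. As soon as all nonzero combinations of the defining forms have large rank, there are gaps of linear length at every level, and they contain almost all target dimensions. We locate the gaps for a general intersection of hyperquadrics, and we determine them exactly for maps from products of high dimensional spheres to spheres.
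\end{abstract}

\section{Introduction}

Call a local holomorphic map into a projective space \textit{full} if its image lies in no hyperplane. The \textit{gap phenomenon} is the fact that a full map sending a piece of $\partial\mathbb B^n$ to $\partial\mathbb B^N$ cannot exist when $N$ belongs to one of the intervals
$$
\mathcal I_k:=\Big[kn+1,\ (k+1)n-\frac{k(k+1)}2-1\Big].
$$
The cases $k=1,2,3$ are due to Faran~\cite{Fa}, Huang-Ji-Xu~\cite{HJX} and Huang-Ji-Yin~\cite{HJY2}, and the general statement was conjectured in~\cite{HJY1}. Gao and Ng~\cite{GN1} were the first to obtain gaps for all $k$, and they did so for the boundaries of all generalized balls $\mathbb B^{r,s}\subset\mathbb P^{r+s-1}$, that is, for real hyperquadrics of any signature (see also~\cite{GN2}). Recently Wang-Yue-Zhou~\cite{WYZ} proved the conjecture by way of Ebenfelt's SOS conjecture~\cite{Eb}. Following the rigidity theorem of Kim-Zaitsev~\cite{KZ}, Gao~\cite{Ga1,Ga2} has also found gaps for Shilov boundaries of type I domains, and she has suggested that the phenomenon should be universal for bounded symmetric domains.

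In these works the source is built from a single Hermitian form and has a large automorphism group. We will show that neither feature is responsible for the gaps. Let $q_1,\ldots,q_c$ be \textit{arbitrary} Hermitian forms on $\C^m$ and put
$$
\rho:=\min\Big\{\rk\sum\lambda_jq_j\ :\ \lambda\in\C^c\setminus\{0\}\Big\}.
$$
Let $X\subset\C^m$ be a connected, locally closed complex submanifold of codimension $\mu\geq0$. Let $M$ be the set of points of $X$ at which $q_1=\cdots=q_c=0$ and $\partial q_1,\ldots,\partial q_c$ are independent on the tangent space of $X$. We always assume $M\neq\varnothing$. Then $M$ is a CR manifold of CR codimension $c$, and we say that it is \textit{of type $(c,\mu,\rho)$}. The main case is $\mu=0$, in which $M$ is a piece of the cone over an intersection of $c$ hyperquadrics in $\mathbb P^{m-1}$. Allowing $\mu>0$ brings in non-algebraic manifolds as well.

Denote by $\mathcal N(M)$ the set of all $N$ for which some full holomorphic map into $\mathbb P^N$, defined on a connected neighborhood in $X$ of a point of $M$, sends $M$ into a hyperquadric $\partial\mathbb B^{r,s}$ with $r+s=N+1$. A \textit{gap} is an interval disjoint from $\mathcal N(M)$.

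\begin{theorem}\label{main}
For $c,k\in\mathbb N^+$ and $\varepsilon>0$ there is a constant $L=L(c,k,\varepsilon)$ with the following property. If $M$ is of type $(c,\mu,\rho)$ and $\rho\geq L(\mu+1)$, then $\mathcal N(M)\cap[0,k\rho)$ is covered by at most $L$ intervals of total length at most $\varepsilon\rho$.

In particular, every subinterval of $[0,k\rho)$ of length $2\varepsilon\rho$ contains a gap of length at least $\varepsilon\rho/(L+1)$.
\end{theorem}

Nothing is assumed about the signatures of the forms, their relative position, or the transversality of the maps. Some smallness of $\mu/\rho$ is necessary, as an example in Section~\ref{gap section} will show. The position of the gaps depends on $M$, and we can find it in two basic cases.

\begin{theorem}\label{explicit}
$(i)$ Let $\mu=0$ and let $q_1,\ldots,q_c$ be general, i.e. outside a certain proper real algebraic subset of the space of $c$-tuples of Hermitian forms. For every $k\in\mathbb N^+$ with $m\geq1600c^5k$, the interval
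$$
[\,km,\ (k+1)m-160c^2k^2\,]
$$
is a gap for $M$.

$(ii)$ Let $n\geq10^6c^{10}$ and $N\geq1$. There is a full holomorphic map sending an open piece of the product $(\partial\mathbb B^n)^c$ to $\partial\mathbb B^N$ if and only if $N\geq n$ and $N$ lies in none of the intervals $\mathcal I_k$.
\end{theorem}

In $(i)$ the left endpoint is sharp and so is the order $k^2$ of the correction on the right. Both theorems come from the following description of the maps themselves.

\begin{theorem}\label{structure}
Let $M$ be of type $(c,\mu,\rho)$ and let $k\in\mathbb N^+$ satisfy $\rho\geq200c^4(c+\mu)k$. Let $F=(F_0,\ldots,F_N)$ be linearly independent holomorphic functions on $X$, with $N+1\leq k\rho$, such that the indefinite norm $\|F\|^2_{r,s}$, $r+s=N+1$, vanishes on $M$. Then there are linearly independent meromorphic functions $f=(f_1,\ldots,f_K)$ on $X$, with $K\leq3ck$, and constant Hermitian $K\times K$ matrices $A_1,\ldots,A_c$ such that
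\begin{equation}\label{decomp}
\|F\|^2_{r,s}=\sum_{j=1}^cq_j\cdot\big(fA_j\bar f^{\,t}\big).
\end{equation}
Moreover, the number $\tau:=\rk\sum A_j\otimes q_j$ satisfies $\tau\leq3k\rho$ and
\begin{equation}\label{two sided}
\tau-K(K-1)-2\mu K\ \leq\ N+1\ \leq\ \tau.
\end{equation}
\end{theorem}

For $\mu=0$, every positive rank $\tau$ of this kind conversely satisfies $\tau-1\in\mathcal N(M)$. Up to an error independent of $\rho$, the gap problem for $M$ thus becomes a question in linear algebra. Formula~(\ref{decomp}) may be viewed as a finite rank, indefinite analogue of Agler's decomposition on the polydisc~\cite{Ag}.

All our results require $\rho$ to be large, and we have not tried to optimize the constants. For $c=1$ and $\mu=0$ they add nothing to the gaps of~\cite{GN1,GN2}, and for $c=1$ Theorem~\ref{explicit}$(ii)$ is contained in~\cite{WYZ}. The point of this article is the case $c\geq2$.

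Let us outline the proof. As in~\cite{GN1}, we start from the fact that the map preserves orthogonality, where two points are now orthogonal if they are so for every $q_j$. Gao and Ng compare the images of two complementary orthogonal subspaces. For several forms there are in general no such subspaces, and we work with two orthogonal \textit{finite sets} instead. Locally $\|F\|^2_{r,s}=\sum q_ja_j$, but for $c\geq2$ the coefficients $a_j$ are not unique and need not have finite rank. Differentiating at the points of the two finite sets shows that the matrix of values of $a_j$ has small rank. We glue these matrices to a function of small rank which agrees with $a_j$ on orthogonal pairs. What remains of $\|F\|^2_{r,s}$ vanishes to second order, and its rank is too small for it to be nonzero. Finally, a multiplicity estimate shows that the ranks of the matrices $\sum A_j\otimes q_j$ cluster in a bounded number of short intervals.

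\section{Orthogonal configurations and a structure theorem for holomorphic mappings}

In this section $q_1,\ldots,q_c$ are regarded as bilinear forms on $V\times V'$, where $V=\C^m$ and $V'$ is the conjugate space. We write $q=(q_1,\ldots,q_c)$ and $q_\lambda=\sum\lambda_jq_j$. We put
$$
e:=c+\mu
$$
and assume $\rho\geq4e$. Let $X\subset V$ and $X'\subset V'$ be connected complex submanifolds of codimension $\mu$. Since we are going to shrink them independently, we do not require them to be conjugate. We write $z\perp w$ if $q(z,w)=0$, and we let $Z\subset X\times X'$ be the set of such pairs.

The \textit{rank} of a function $P\in\mathcal O(X)\otimes\mathcal O(X')$ is the least number of terms in an expression $P=\sum f_i(z)g_i(w)$. It does not increase if linear operations (restriction, differentiation, extraction of Taylor coefficients) are applied to the two variables separately. It is unchanged by restriction to a product of nonempty open sets. We will also use that restricting a bilinear form to subspaces of codimensions $a$ and $b$ lowers its rank by at most $a+b$.

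\begin{definition}
A \textbf{configuration} of size $(l,l')$ is a pair $(\bz;\bw)$ of tuples $\bz\in X^l$, $\bw\in X'^{\,l'}$ such that $z_a\perp w_b$ for all $a,b$. It is \textbf{regular} if the $cl'$ linear forms $q_j(\cdot,w_b)$ are independent on each $T_{z_a}X$ and the $cl$ linear forms $q_j(z_a,\cdot)$ are independent on each $T_{w_b}X'$. A regular configuration of size $(1,1)$ is a \textbf{regular pair}.
\end{definition}

We assume that a regular pair exists. Regularity is an open condition and is inherited by sub-configurations. By the implicit function theorem, if the points on one side of a regular configuration are moved slightly, then the points on the other side can be made to follow holomorphically so that orthogonality is kept. For a function $a$ on $X\times X'$ we write $a(\bz,\bw)$ for the matrix of its values.

\begin{lemma}\label{extend}
Let $(\bz;\bw)$ be regular of size $(l,l')$, where $1\leq l,l'\leq\rho/4e$. Let $z\in X$ be orthogonal to all $w_b$, and suppose that the forms $q_j(\cdot,w_b)$ are independent on $T_zX$ (for instance, $z=z_a$). Then $z$ is a limit of points $\tilde z$ for which $(\bz,\tilde z;\bw)$ is a regular configuration. The same holds with the two sides exchanged.
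\end{lemma}
\begin{proof}
Near $z$, the points $\tilde z\in X$ orthogonal to $\bw$ form a manifold of codimension $cl'+\mu$ in $V$, and the independence condition holds on $T_{\tilde z}X$. Let $S_b$ be the span of the forms $q_j(z_a,\cdot)$ and of the annihilator of $T_{w_b}X'$, so that $\dim S_b=cl+\mu$. The condition at $w_b$ fails only if $q_\lambda(\tilde z,\cdot)\in S_b$ for some $\lambda\neq0$. For fixed $\lambda$ this defines a linear subspace of $V$ of codimension at least $\rho-cl-\mu$. The union over $[\lambda]\in\mathbb P^{c-1}$ is an algebraic set of codimension at least $\rho-cl-\mu-c+1$. This exceeds $cl'+\mu$ because $e(l+l'+1)\leq\rho$.
\end{proof}

The next proposition is the gluing step.

\begin{proposition}\label{glue}
Let $l\geq1$ satisfy $2l\leq\rho/4e$. Let $a$ be a holomorphic function on $X\times X'$ such that $\det a(\bz,\bw)=0$ for every regular configuration of size $(l,l)$. Then there are a connected neighborhood $U\times U'$ of some regular pair and a function $b\in\mathcal O(U)\otimes\mathcal O(U')$ of rank less than $l$ such that $a=b$ on $Z\cap(U\times U')$.
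\end{proposition}
\begin{proof}
If $a$ vanishes at all regular pairs, take $b=0$. Otherwise let $\kappa<l$ be the largest integer for which there is a regular configuration $(\bz;\bw)$ of size $(\kappa,\kappa)$ with $a(\bz,\bw)$ invertible, and fix this configuration.

Suppose that $(\bx;\by,y)$ is regular of size $(\kappa,\kappa+1)$ and that $a(\bx,\by)$ is invertible. Let $z$ be a point such that $(z;\by,y)$ is regular. By Lemma~\ref{extend}, the maximality of $\kappa$ and continuity, the matrix of $a$ on $(\bx,z;\by,y)$ is singular. In other words,
\begin{equation}\label{border}
a(z,y)=a(z,\by)\,a(\bx,\by)^{-1}a(\bx,y).
\end{equation}

Applying Lemma~\ref{extend} $\kappa+1$ times, we find a $\kappa$-tuple $\bw'$ close to $\bw$ and a point $w^*$ such that $(\bz;\bw,\bw',w^*)$ is regular and $a(\bz,\bw')$ is invertible. From now on $\bw$ stays fixed. All other points vary in neighborhoods of $\bz$, $\bw'$ and $w^*$ so small that regularity and the invertibility of these two matrices persist.

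For $y$ close to $w^*$ or to one of the points of $\bw'$, choose $\bx$ close to $\bz$ and orthogonal to $\bw$ and $y$. Define the column vector
$$
g(y):=a(\bx,\bw)^{-1}a(\bx,y)\in\C^\kappa .
$$
If $\tilde\bx$ is another choice, then (\ref{border}), applied with $\by=\bw$ to each point of $\tilde\bx$, gives $a(\tilde\bx,y)=a(\tilde\bx,\bw)g(y)$. Hence $g(y)$ does not depend on $\bx$. It is holomorphic because $\bx$ can be chosen holomorphically in $y$.

For $z$ close to $z_1$, choose holomorphically a tuple $\by(z)$ orthogonal to $z$, with $\by(z_1)=\bw'$. Let $G(z)$ be the square matrix whose columns are the values of $g$ at the points of $\by(z)$. It is invertible, being close to $a(\bz,\bw)^{-1}a(\bz,\bw')$.

Now let $(z,w)\in Z$ be close to $(z_1,w^*)$. Since $(\bz;\bw,\bw',w^*)$ is regular, there is $\bx$ close to $\bz$ which is orthogonal to $\bw$, $\by(z)$ and $w$ simultaneously. Then $a(\bx,\by(z))=a(\bx,\bw)G(z)$ and $a(\bx,w)=a(\bx,\bw)g(w)$. Applying (\ref{border}) to $(\bx;\by(z),w)$, we obtain
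$$
a(z,w)=\big[a(z,\by(z))\,G(z)^{-1}\big]\,g(w).
$$
The bracket is a row of $\kappa$ holomorphic functions of $z$ alone, so the right hand side is the required $b$.
\end{proof}

We need three lower bounds for ranks.

\begin{lemma}\label{triangular}
Let $\beta_1,\ldots,\beta_c$ be bilinear forms all of whose nontrivial linear combinations have rank at least $\sigma$. Let $A_1,\ldots,A_c$ be matrices of the same size whose columns together span a space of dimension $\kappa$. Then $\rk\sum A_j\otimes\beta_j\geq\sigma\kappa/c$.
\end{lemma}
\begin{proof}
Choose vectors $v_1,\ldots,v_t$ such that the spaces $E_i:=\mathrm{span}\{A_jv_h:h\leq i,\ j\leq c\}$ increase strictly from $E_0=0$ to the whole column span. Each step adds at most $c$ dimensions, so $t\geq\kappa/c$. Let $\phi_i$ be a linear functional vanishing on $E_{i-1}$ but not on $E_i$. The block matrix with $(i,h)$-block $\sum_j\phi_i(A_jv_h)\beta_j$ is a restriction of $\sum A_j\otimes\beta_j$. It is block triangular, and each of its $t$ diagonal blocks has rank at least $\sigma$.
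\end{proof}

\begin{lemma}\label{values}
Suppose that $P=\sum q_ja_j$ has finite rank, where the $a_j$ are holomorphic on $X\times X'$. For every configuration $(\bz;\bw)$ of size $(l,l)$ there are subspaces $T\subset V$ and $T'\subset V'$ of codimension at most $el$ such that
$$
\rk P\geq\rk\sum_ja_j(\bz,\bw)\otimes q_j|_{T\times T'}.
$$
\end{lemma}
\begin{proof}
Let $T$ consist of the vectors which lie in every $T_{z_a}X$ and are orthogonal to every $w_b$, and define $T'$ symmetrically. For $\xi\in T$ and $\eta\in T'$, the numbers $q_j(z_a,w_b)$, $q_j(\xi,w_b)$ and $q_j(z_a,\eta)$ all vanish. Therefore
$$
\partial_\xi\partial_\eta P(z_a,w_b)=\sum_ja_j(z_a,w_b)\,q_j(\xi,\eta).
$$
As a matrix with rows indexed by $(a,\xi)$ and columns by $(b,\eta)$, the left hand side has rank at most $\rk P$.
\end{proof}

For one form, a sharp version of the following lemma is due to Al Helal and Lebl~\cite{AL}.

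\begin{lemma}\label{square}
Let $P\neq0$ have finite rank, and suppose that its germ at a regular pair lies in the square of the ideal $(q_1,\ldots,q_c)$. Then $\rk P>\rho^2/(64c^2)$.
\end{lemma}
\begin{proof}
Let $d\geq2$ be the largest integer such that the germ lies in the $d$-th power of the ideal, and write $P=\sum_{|\alpha|=d}h_\alpha q^\alpha$. There is a nearby regular pair $(z,w)$ at which the polynomial $h(u):=\sum h_\alpha(z,w)u^\alpha$ is nonzero. Let $\Lambda\subset X$ be the set of points orthogonal to $w$, and $\Lambda'\subset X'$ the set of points orthogonal to $z$. They are smooth at $z$ and $w$, with tangent spaces $T\subset V$ and $T'\subset V'$ of codimension $e$.

On $\Lambda\times\Lambda'$ we have $q(\tilde z,\tilde w)=q(\tilde z-z,\tilde w-w)$. If we parametrize $\Lambda$ and $\Lambda'$ as graphs over $\xi\in T$ and $\eta\in T'$, it follows that the Taylor component of $P$ of bidegree $(d,d)$ is $h(q(\xi,\eta))$.

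Fix $u\in\C^c$ with $h(u)\neq0$ and let $t=\lfloor\rho/4c\rfloor\geq1$. We construct $\xi_1,\ldots,\xi_t\in T$ and $\eta_1,\ldots,\eta_t\in T'$ with $q(\xi_a,\eta_b)=\delta_{ab}u$. Suppose that $i<t$ pairs have been found. The vectors of $T$ and $T'$ orthogonal to them form subspaces $T_i\subset V$ and $T_i'\subset V'$ of codimension at most $e+ci$. On $T_i\times T_i'$ every $q_\lambda$ with $\lambda\neq0$ has rank at least $\rho-2e-2ci\geq c$. By the dimension count in Lemma~\ref{extend}, for a general $\xi_{i+1}\in T_i$ the forms $q_j(\xi_{i+1},\cdot)$ are independent on $T_i'$. So we can solve $q(\xi_{i+1},\eta_{i+1})=u$ with $\eta_{i+1}\in T_i'$.

Substituting $\xi=\sum x_a\xi_a$ and $\eta=\sum y_a\eta_a$ turns $h(q(\xi,\eta))$ into $h(u)(\sum x_ay_a)^d$. This has rank $\binom{t+d-1}{d}\geq t(t+1)/2>\rho^2/(64c^2)$.
\end{proof}

Our last lemma is a familiar estimate of Macaulay type (compare~\cite{GH}). Order the monomials in some local coordinates first by degree and then lexicographically. For a nonzero germ $f$, let $\ini(f)$ be the exponent of the first monomial occurring in it. Then $\ini(fg)=\ini(f)+\ini(g)$. For a finite dimensional space $E$ of germs, the set $\ini(E)$ of initial exponents of its nonzero members has exactly $\dim E$ elements.

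\begin{lemma}\label{monomial}
Let $f_1,\ldots,f_K$ be nonzero germs and $E_1,\ldots,E_K$ finite dimensional spaces of germs. If any two of the sets $\ini(f_i)+\ini(E_i)$ have at most one common element, then the map $(g_i)\mapsto\sum f_ig_i$ on $\bigoplus E_i$ has a kernel of dimension at most $\binom K2$.
\end{lemma}
\begin{proof}
The initial exponents of the image include the union of these sets, which has at least $\sum\dim E_i-\binom K2$ elements.
\end{proof}

We are now ready to prove the structure theorem.

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $X'$ be the conjugate of $X$ and let $P(z,w)$ be the polarization of $\|F\|^2_{r,s}$. Then $\rk P=N+1\leq k\rho$. For $p\in M$ the pair $(p,\bar p)$ is regular, and near it $\{(z,\bar z):z\in M\}$ is a maximally totally real submanifold of the complex manifold $Z$. So $P$ vanishes on $Z$ near this pair, and on a product neighborhood we have $P=\sum q_ja_j$ with $a_j$ holomorphic. In the first two steps we work inside this neighborhood. Note that $\rho/4e\geq50c^4k$.

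\medskip
\noindent\textbf{Step I.} Let $l=2ck+1$, and let $(\bz;\bw)$ be a configuration of size $(l,l)$. On the subspaces given by Lemma~\ref{values}, every $q_\lambda$ with $\lambda\neq0$ has rank at least $\rho-2el\geq\rho/2$. Lemmas~\ref{triangular} and~\ref{values} give
$$
k\rho\geq\frac{\rho}{2c}\,\rk a_j(\bz,\bw)
$$
for each $j$, so $a_j(\bz,\bw)$ is singular. We apply Proposition~\ref{glue} to $a_1,\ldots,a_c$ in turn, each time inside the neighborhood obtained before. This yields a connected neighborhood $U\times U'$ of a regular pair and functions $b_j$ of rank at most $2ck$ with $a_j=b_j$ on $Z\cap(U\times U')$.

\medskip
\noindent\textbf{Step II.} We show that $P=\sum q_jb_j$. Put $l'=2c^2k$ and write $b_j=\varphi(z)B_j\psi(w)^t$. Here the $B_j$ are constant matrices, and each of $\varphi$ and $\psi$ is a row of at most $l'$ linearly independent functions. Let $\tau_0=\rk\sum B_j\otimes q_j$.

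By Lemma~\ref{extend}, $U\times U'$ contains a regular configuration $(\bz;\bw)$ of size $(l',l')$. Moving first $\bz$ and then $\bw$ slightly, we may assume that the functions in $\varphi$ remain independent on the finite set $\bz$, and those in $\psi$ on $\bw$. Since $a_j(\bz,\bw)=b_j(\bz,\bw)$, Lemma~\ref{values} gives
$$
k\rho\geq\rk\sum B_j\otimes q_j|_{T\times T'}\geq\tau_0-2el'^2 .
$$
As $2el'^2=8ec^4k^2\leq k\rho/25$, we get $\tau_0\leq\frac32k\rho$.

The function $\sum q_jb_j$ is the image of the tensor $\sum B_j\otimes q_j$ under multiplication of functions in each variable, so its rank is at most $\tau_0$. Hence
$$
\rk\Big(P-\sum q_jb_j\Big)\leq3k\rho\leq\frac{\rho^2}{64c^2}.
$$
On the other hand, $P-\sum q_jb_j=\sum q_j(a_j-b_j)$ lies in the square of the ideal $(q_1,\ldots,q_c)$ at the regular pair. By Lemma~\ref{square} it is zero.

\medskip
\noindent\textbf{Step III.} We return to the whole of $X$. The field $\mathcal M(X)$ of meromorphic functions is a subfield of $\mathcal M(U)$. Choose an $\mathcal M(X)$-linear projection $\pi:\mathcal M(U)\to\mathcal M(X)$, and similarly $\pi':\mathcal M(U')\to\mathcal M(X')$. Apply $\pi\otimes\pi'$ to the identity $P=\sum q_jb_j$ in $\mathcal M(U)\otimes_\C\mathcal M(U')$. Since $P$ and the $q_j$ belong to $\mathcal M(X)\otimes\mathcal M(X')$, we get $P=\sum q_j\tilde b_j$, where $\tilde b_j=(\pi\otimes\pi')b_j$.

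Both $P$ and the $q_j$ are Hermitian, so we may replace each $\tilde b_j$ by its Hermitian part $\alpha_j$. Let $\mathcal A\subset\mathcal M(X)$ be the smallest subspace such that all $\alpha_j$ lie in $\mathcal A\otimes\bar{\mathcal A}$. Choose a basis $f=(f_1,\ldots,f_K)$ of $\mathcal A$ and write $\alpha_j=fA_j\bar f^{\,t}$. This is~(\ref{decomp}).

The tensor $\sum A_j\otimes q_j$ is the Hermitian part of an image of $\sum B_j\otimes q_j$, so $\tau\leq2\tau_0\leq3k\rho$. By the minimality of $\mathcal A$, the columns of the $A_j$ span $\C^K$. Lemma~\ref{triangular} now gives $K\leq c\tau/\rho\leq3ck$.

\medskip
\noindent\textbf{Step IV.} The function $P$ is the image of $\sum A_j\otimes q_j$ under the multiplication map $\mathcal A\otimes V^*\to\mathcal M(X)$ and its conjugate. To prove~(\ref{two sided}), it therefore suffices to show that the kernel of this map has dimension at most $\binom K2+\mu K$.

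Take a point of $X$ where all $f_i$ are holomorphic. Take a subspace $E\subset V^*$ of dimension $m-\mu$ which restricts isomorphically to the tangent space there, with a basis of which at most one member is nonzero at the point. Subtracting constants from this basis gives local coordinates, and in them the set $\ini(E)$ is affinely independent. So two different translates of $\ini(E)$ have at most one common element. We may choose the basis of $\mathcal A$ with distinct initial exponents. By Lemma~\ref{monomial}, the kernel meets $\mathcal A\otimes E$ in dimension at most $\binom K2$, and $\mathcal A\otimes E$ has codimension $\mu K$.
\end{proof}

\noindent\textbf{Remark.} Let $\mu=0$, and let $A_1,\ldots,A_c$ be any Hermitian matrices with $\tau=\rk\sum A_j\otimes q_j>0$. For $f_i=z_1^{2i}$ the multiplication map above is injective, so the right hand side of~(\ref{decomp}) has rank exactly $\tau$. Diagonalizing it gives $\tau$ independent polynomials whose indefinite norm vanishes on $M$. They do not all vanish on $M$, which is a uniqueness set for holomorphic functions. Hence $\tau-1\in\mathcal N(M)$. This is the converse mentioned in the Introduction.

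\section{Gap phenomenon in arbitrary CR codimension}\label{gap section}

It remains to understand the ranks of the matrices $\sum A_j\otimes q_j$. We state two lemmas for this purpose, the first for arbitrary forms and the second for general ones. They involve no CR geometry, and we postpone their proofs to Section~\ref{last section}.

\begin{lemma}\label{few}
For $D\in\mathbb N^+$ and $\varepsilon>0$ there is a constant $L_0=L_0(D,\varepsilon)$ with the following property. Let $\Phi$ be a linear map from $\C^D$ to matrices of any size, and let $H>0$. Then the values of $\rk\Phi(x)$ which are at most $H$ are covered by at most $L_0$ intervals of total length at most $\varepsilon H$.
\end{lemma}

Recall that the \textit{non-commutative rank} of $(A_1,\ldots,A_c)$ is the rank of $\sum A_jx_j$ over the free skew field in $x_1,\ldots,x_c$. We use three known facts about a tuple of non-commutative rank $\nu$. First, $\rk\sum A_j\otimes q_j\leq\nu m$ for all $m\times m$ matrices $q_j$ (see~\cite{FR}). Second, as over any skew field, for each $\nu'\leq\nu$ there is a $\nu'\times\nu'$ submatrix of non-commutative rank $\nu'$. Third, if the $A_j$ have size $\nu\times\nu$ and $m\geq\nu$, then $\det\sum A_j\otimes q_j\neq0$ for some $m\times m$ matrices $q_j$. The last fact is a theorem of Derksen and Makam~\cite{DM}.

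\begin{lemma}\label{general}
Let $(q_1,\ldots,q_c)$ be a general tuple of complex $m\times m$ matrices. Then, for every $\nu\leq m$ and every tuple of $\nu\times\nu$ matrices $A_j$ of non-commutative rank $\nu$,
$$
\rk\sum A_j\otimes q_j\geq\nu m-2\sqrt c\,\nu^2 .
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K_1=3ck$. Apply Lemma~\ref{few} to the map $(A_j)\mapsto\sum A_j\otimes q_j$ on tuples of $K_1\times K_1$ matrices, with $H=3k\rho$. With $L_0=L_0(cK_1^2,\varepsilon/6k)$, we obtain at most $L_0$ intervals, of total length at most $\varepsilon\rho/2$, which contain all the ranks not exceeding $3k\rho$.

If $L\geq200c^5k$, then $\rho\geq L(\mu+1)\geq200c^4(c+\mu)k$. Thus, after shrinking $X$, Theorem~\ref{structure} applies to every $N\in\mathcal N(M)$ with $N<k\rho$. Enlarging the $A_j$ by zeros, we see that $\tau$ lies in one of our intervals. By~(\ref{two sided}),
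$$
0\leq(\tau-1)-N\leq2K_1^2(\mu+1).
$$
So it is enough to shift each interval by $-1$ and to extend it to the left by $2K_1^2(\mu+1)$. This adds at most $\varepsilon\rho/2$ to the total length if $L\geq4L_0K_1^2/\varepsilon$. We take for $L$ an integer satisfying these two conditions and $L\geq L_0$.
\end{proof}

\noindent\textbf{Example.} The theorem fails if $\mu$ is allowed to be comparable to $\rho$. Let
$$
X=\{(1,z_1,z_1^2,\ldots,z_1^n,z_2,\ldots,z_n)\}\subset\C^{2n},
$$
and let $q_1$ be the diagonal form with entries $-1,1,\ldots,1$. Then $c=1$, $\mu=n$ and $\rho=2n$. For $1\leq i\leq n$, the function $(1+2|z_1|^{2i})\,q_1$ on $X$ is a combination of the squared moduli of exactly $3n+i-1$ monomials. Hence $\mathcal N(M)$ contains $\rho/2$ consecutive integers below $2\rho$.

\begin{proof}[Proof of Theorem~\ref{explicit}$(i)$]
The Hermitian tuples are a real form of the space of all tuples, so Lemma~\ref{general} holds for general Hermitian forms. Its case $\nu=1$ gives $\rho\geq m-2\sqrt c\geq m/2$.

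Let $N\in\mathcal N(M)$ satisfy $km\leq N<(k+1)m$. Then $N+1\leq4k\rho$ and $\rho\geq200c^5\cdot4k$. So Theorem~\ref{structure} applies with $4k$ in place of $k$, and $K\leq12ck$. Since $\tau\geq N+1>km$, the tuple $(A_j)$ has non-commutative rank at least $k+1$. Applying Lemma~\ref{general} to a suitable submatrix of size $k+1$, we get $\tau\geq(k+1)m-2\sqrt c\,(k+1)^2$. By~(\ref{two sided}),
$$
N+1\geq(k+1)m-8\sqrt c\,k^2-144c^2k^2 .
$$
Hence $N>(k+1)m-160c^2k^2$.
\end{proof}

\noindent\textbf{Remark.} Taking $A_1$ to be the $k\times k$ identity matrix and the other $A_j$ zero in the previous remark, we see that $km-1\in\mathcal N(M)$. Also, by Step IV and a count of monomials, $q_1\cdot(|z_1|^2+\cdots+|z_{k+1}|^2)$ has rank between $(k+1)m-k(k+1)$ and $(k+1)m-k(k+1)/2$. These examples give the two sharpness assertions made after Theorem~\ref{explicit}.

\section{Products of spheres and Shilov boundaries}

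When the target is a sphere, we can keep track of signatures as well as ranks in~(\ref{decomp}). For a product of spheres this gives the exact gaps.

\begin{proof}[Proof of Theorem~\ref{explicit}$(ii)$]
If $N\geq n$ lies in no $\mathcal I_k$, then by~\cite{HJY1} there is a full monomial map sending $\partial\mathbb B^n$ to $\partial\mathbb B^N$. We compose it with the projection to one factor.

For the converse, put $\mathcal I_0=[1,n-1]$, and suppose that $F$ is a full map into $\C^N$ with $N\in\mathcal I_h$ for some $h\geq0$. Since $\mathcal I_h\neq\varnothing$, we have $\binom{h+1}2\leq n-2$, and so $h<\sqrt{2n}$. Use coordinates $(z_0,z^{(1)},\ldots,z^{(c)})$ on $\C^{1+cn}$. Let $X$ be the domain of $F$ in the hyperplane $z_0=1$, and let $q_j=\|z^{(j)}\|^2-|z_0|^2$. Then $\mu=1$ and $\rho=n+1$. Our assumption on $n$ implies $n\geq200c^4(c+1)(h+1)$, so Theorem~\ref{structure} applies with $k=h+1$. It gives
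$$
\|F\|^2-1=\sum_j\big(\|z^{(j)}\|^2-1\big)\,\alpha_j ,
$$
where the $\alpha_j$ are Hermitian functions of finite rank. Let $\kappa_+$ and $\kappa_-$ be the total numbers of their positive and negative eigenvalues. Then
$$
\kappa:=\kappa_++\kappa_-\leq3c^2(h+1)\leq n/2 .
$$

Let $\mathcal A_j$ be the smallest space with $\alpha_j\in\mathcal A_j\otimes\bar{\mathcal A}_j$, and let $E_j$ be the space of affine functions of $z^{(j)}$. The function $\|F\|^2-1$ is the image, under multiplication, of a Hermitian tensor on $\bigoplus\mathcal A_j\otimes E_j$. This tensor has $\kappa_+n+\kappa_-$ positive and $\kappa_-n+\kappa_+$ negative eigenvalues.

Center the coordinates at a point where all functions involved are holomorphic. Then $\ini(E_j)$ consists of $0$ and the unit vectors of the $j$-th block. Two different translates of $\ini(E_j)$ share at most one element, and so do any translates of $\ini(E_i)$ and $\ini(E_j)$ for $i\neq j$. By Lemma~\ref{monomial}, the kernel of the multiplication has dimension at most $\binom\kappa2$. Passing to the image amounts to restricting a Hermitian form to the annihilator of this kernel. As $\|F\|^2-1$ has signature $(N,1)$, we conclude that
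\begin{equation}\label{signature}
\kappa_+n+\kappa_--\binom\kappa2\leq N\leq\kappa n,\qquad \kappa_-n+\kappa_+-\binom\kappa2\leq1 .
\end{equation}
In particular $\kappa\geq h+1$, because $N>hn$. There are two cases.

\medskip
\noindent\textbf{Case I:} $\kappa_-=0$. The function $\kappa n-\binom\kappa2$ is increasing for $\kappa\leq n$. So $N\geq(h+1)n-\binom{h+1}2$, which contradicts $N\in\mathcal I_h$.

\medskip
\noindent\textbf{Case II:} $\kappa_-\geq1$. The last inequality in~(\ref{signature}) says that $\kappa_-(n-1)\leq\binom{\kappa-1}2$. Since $n-1>\binom{h+1}2$, this forces $\kappa\geq h+3$. Using $\kappa\leq n/2$, we obtain
$$
N\geq\kappa n-\kappa_-(n-1)-\binom\kappa2\geq\kappa n-(\kappa-1)^2\geq(h+3)n-(h+2)^2 .
$$
The last number exceeds $(h+1)n-\binom{h+1}2$ by
$$
2n-\frac{h^2+7h+8}2\geq n-3h-2>0 ,
$$
and we again have a contradiction.
\end{proof}

Because the forms $q_j$ are allowed to be degenerate, Theorem~\ref{structure} also covers targets of higher rank. Let $S_t(r,s)$ be the manifold of null $t$-planes in $\C^{r,s}$, regarded as a submanifold of the Grassmannian. For $t=r\leq s$ it is the Shilov boundary of a bounded symmetric domain of type I.

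\begin{theorem}\label{shilov}
Let $f$ be a local holomorphic map between Grassmannians which sends an open piece of $S_t(r,s)$ to $S_{t'}(r',s')$, and suppose that the planes in its image span $\C^{r',s'}$. If $k\geq0$ is an integer and $r+s\geq200\,t^{10}(k+1)$, then
$$
r'+s'\notin\big[\,k(r+s)+1,\ (k+1)(r+s)-9t^4(k+1)^2\,\big].
$$
\end{theorem}
\begin{proof}
Consider the space of all $(z_1,\ldots,z_t,u)$ with $z_a\in\C^{r,s}$ and $u\in\C^{t'}$. Let $q_1,\ldots,q_c$, where $c=t^2$, be a basis of the Hermitian forms which are linear combinations of the $\langle z_a,z_b\rangle_{r,s}$. Apart from zero rows and columns, any matrix $\sum A_j\otimes q_j$ is a tensor product with the form $\langle\cdot,\cdot\rangle_{r,s}$ as a factor. Its rank is thus divisible by $r+s$, and $\rho=r+s$. The $\partial q_j$ are independent wherever the $z_a$ are.

Let $\phi_1(z),\ldots,\phi_{t'}(z)$ be a local holomorphic frame of $f(\mathrm{span}(z_1,\ldots,z_t))$, and put $F(z,u)=\sum u_i\phi_i(z)$. Then $F$ has $r'+s'$ independent components, and $\|F\|^2_{r',s'}$ vanishes where all $q_j$ do. Suppose that $k\rho<r'+s'\leq(k+1)\rho$. Theorem~\ref{structure}, with $\mu=0$ and $k+1$ in place of $k$, gives $\tau>k\rho$, and hence $\tau\geq(k+1)\rho$. By~(\ref{two sided}), $r'+s'>(k+1)\rho-9c^2(k+1)^2$.
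\end{proof}

\section{Proofs of Lemma~\ref{few} and Lemma~\ref{general}}\label{last section}

Both proofs use the following observation. If a square matrix of holomorphic functions has corank $\sigma$ at a point, then its determinant vanishes there to order at least $\sigma$.

For the first lemma we descend through subvarieties of controlled degree, as in the zero estimates of transcendence theory. We need a theorem of Skoda and Waldschmidt.

\begin{theorem}[\cite{Sk,Wa}]\label{skoda}
Let $S\subset\C^d$ be a finite set. If a nonzero polynomial of degree at most $\delta$ vanishes to order at least $\sigma>0$ at every point of $S$, then some nonzero polynomial of degree at most $d\delta/\sigma$ vanishes on $S$.
\end{theorem}

The same is true for infinite $S$. Indeed, the polynomials of bounded degree vanishing on $S$ are exactly those vanishing on a suitable finite subset.

\begin{proof}[Proof of Lemma~\ref{few}]
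We prove the following by induction on $d$. If $Y\subset\C^D$ is an algebraic set of dimension at most $d$ whose components have degrees adding up to at most $\Delta$, then the ranks not exceeding $H$ which $\Phi$ takes on $Y$ are covered by intervals of total length at most $\varepsilon H$, whose number is bounded in terms of $d$, $\Delta$ and $\varepsilon$. The lemma is the case $Y=\C^D$.

For $d=0$ there are at most $\Delta$ values. For $d\geq1$ we treat the components separately, with $\varepsilon/\Delta$ in place of $\varepsilon$. So we may assume that $Y$ is irreducible of dimension $d$. Let $g$ be the maximal rank of $\Phi$ on $Y$. The interval $[g-\varepsilon H/2,\,g]$ takes care of all points outside
$$
S:=\{x\in Y:\rk\Phi(x)\leq\min(H,\,g-\varepsilon H/2)\}.
$$
Suppose that $S\neq\varnothing$, and let $g-\sigma$ be the maximal rank on $S$. Then $\sigma\geq\varepsilon H/2$ and $g\leq H+\sigma$, so
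$$
g/\sigma\leq1+2/\varepsilon .
$$
Choose a $g\times g$ minor $h$ of $\Phi$ which does not vanish identically on $Y$. It has degree $g$, and it vanishes to order at least $\sigma$ at every point of $S$.

A general linear map $\pi:\C^D\to\C^d$ makes $Y$ a branched covering of $\C^d$ with at most $\Delta$ sheets, and $|x|\leq C(1+|\pi(x)|)$ on $Y$. Let $\hat h(y)$ be the product of the values of $h$ on the fiber over $y$, counted with multiplicity. It is a nonzero polynomial of degree at most $\Delta g$.

Let $x_0\in S$. On $Y$ each coordinate satisfies a monic equation of degree at most $\Delta$ whose coefficients are polynomials in $y=\pi(x)$. Since $\pi|_Y$ is open, it follows that over every $y$ near $\pi(x_0)$ there is a point $x\in Y$ with $|x-x_0|\leq C|y-\pi(x_0)|^{1/\Delta}$. Consequently $\hat h$ vanishes to order at least $\sigma/\Delta$ at $\pi(x_0)$.

By Theorem~\ref{skoda}, $\pi(S)$ lies in a hypersurface of degree at most $d\Delta^2(1+2/\varepsilon)$. The preimage of this hypersurface does not contain $Y$. By B\'ezout's inequality, $S$ is therefore contained in an algebraic set of dimension at most $d-1$ and total degree at most $d\Delta^3(1+2/\varepsilon)$. We apply the induction hypothesis to this set, with $\varepsilon/2$ in place of $\varepsilon$.
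\end{proof}

\begin{proof}[Proof of Lemma~\ref{general}]
Fix $\nu\leq m$ and a tuple $A=(A_j)$ as in the statement. The polynomial $h(q)=\det\sum A_j\otimes q_j$, defined on the space $\mathcal Q$ of $c$-tuples of bilinear forms on $V\times V'$, is nonzero by~\cite{DM}. Let $Y$ be an irreducible component of the set of $q$ for which $\sum A_j\otimes q_j$ has corank at least $\sigma\geq1$, and let $\gamma$ be its codimension. We claim that
\begin{equation}\label{codim}
\sigma\leq2\nu\sqrt\gamma .
\end{equation}
This implies the lemma. Indeed, if $\sigma>2\sqrt c\,\nu^2$, then $\gamma>c\nu^2$, which is the dimension of the space of tuples $A$. So the union of these sets $Y$ over all $A$ lies in a proper algebraic subset of $\mathcal Q$, and there are only finitely many $\nu$.

Put $u=\lfloor\sqrt\gamma\rfloor$. We may assume $u<m$, since otherwise (\ref{codim}) follows from $\sigma\leq\nu m$. Let $y$ be a general point of $Y$, and let $W\subset\mathcal Q^*=\C^c\otimes V\otimes V'$ be the conormal space of $Y$ at $y$. Then $\dim W=\gamma$. We first find subspaces $T\subset V$ and $T'\subset V'$ of codimension $u$ such that
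\begin{equation}\label{transverse}
W\cap(\C^c\otimes T\otimes T')=0 .
\end{equation}

We argue as for generic initial ideals. The $\gamma$-dimensional subspaces of $\mathcal Q^*$ for which no such $T,T'$ exist form a closed subset of the Grassmannian, invariant under $GL(V)\times GL(V')$. Suppose it is nonempty. By Borel's fixed point theorem, it contains a subspace $W_0$ fixed by all pairs of upper triangular matrices. Invariance under diagonal matrices gives $W_0=\bigoplus W_{ab}\otimes v_a\otimes v'_b$, where $v_a$, $v_b'$ are the standard bases and $W_{ab}\subset\C^c$. Invariance under unipotent matrices gives $W_{ab}\subset W_{a'b'}$ whenever $a'\leq a$ and $b'\leq b$. Let $T$ and $T'$ be spanned by the last $m-u$ basis vectors. Then $W_{ab}\neq0$ for some $a,b>u$, and hence $\gamma\geq(u+1)^2$. This is absurd, so (\ref{transverse}) can be achieved.

Let $\mathcal S\subset\mathcal Q$ be the space of tuples vanishing on $T\times T'$. By~(\ref{transverse}), $\mathcal S+T_yY=\mathcal Q$. Since $y$ is general, the order $\sigma'\geq\sigma$ of $h$ at $y$ is its order along $Y$. So the leading form of $h$ at $y$ is a nonzero polynomial on the normal space $\mathcal Q/T_yY$. Hence there is $\beta\in\mathcal S$ such that the polynomial $\zeta\mapsto h(y+\zeta\beta)$ vanishes to order exactly $\sigma'$ at $\zeta=0$.

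The degree of this polynomial is at most the rank of $\sum A_j\otimes\beta_j$. That form vanishes on $(\C^\nu\otimes T)\times(\C^\nu\otimes T')$, so its rank is at most $2\nu u$. Therefore $\sigma\leq\sigma'\leq2\nu u$, which proves~(\ref{codim}).
\end{proof}

\end{document}
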